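\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Names}{\mathbb{A}}
\newcommand{\Terms}{\mathcal{T}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\FN}{\mathsf{FN}}
\newcommand{\fresh}{\mathbin{\#}}
\newcommand{\aeq}{\equiv_\alpha}
\newcommand{\swap}[2]{(#1\,#2)}
\newcommand{\abs}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newcommand{\down}{{\downarrow}}
\newcommand{\gfresh}{\mathsf{N}}
\newcommand{\bfresh}{\mathsf{B}}
\newcommand{\lfresh}{\mathsf{D}}

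\title{Inclusion of Nominal Tree Automata\\ Without Name Dropping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Regular nominal tree automata are nondeterministic automata on trees
  with name binding, and serve to specify languages of data trees.
  Prucker and Schr\"oder have shown that their inclusion problem is
  decidable in doubly exponential time, and in parametrized singly
  exponential time with the number of stored names as the parameter.
  The bulk of that proof concerns name dropping, a transformation that
  closes the language of an automaton under $\alpha$-equivalence. We
  give a short proof in which a single transposition replaces this
  transformation: before reading a binder for a name~$a$, the automaton
  swaps~$a$ with a spare name that never occurs in the input. This
  yields a finite tree automaton directly, and one induction shows that
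  it is correct. The proof covers the alphatic semantics as well as
  global, branchwise and local freshness.
\end{abstract}

\noindent\textbf{Keywords:} data trees, nominal sets, name allocation,
$\alpha$-equivalence, language inclusion

\section{Introduction}\label{sec:intro}

Automata over infinite alphabets describe words and trees that carry
data, such as attribute values in XML documents. For the classical
model, nondeterministic register automata on words~\cite{KF94} or
trees~\cite{KT08}, language inclusion is undecidable~\cite{NSV04}.
Nominal automata with \emph{name allocation}~\cite{SKMW17} give up some
expressiveness to regain decidability. Their inputs may bind names, and
their languages are compared up to $\alpha$-equivalence. Prucker and
Schr\"oder~\cite{PS24} introduce the tree version, \emph{regular nominal
  tree automata (RNTAs)}. Their main theorem states that inclusion of
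RNTAs is decidable in doubly exponential time, and in parametrized
singly exponential time with the \emph{degree} (the number of stored
names) as the parameter.

The obstacle to a reduction to finite tree automata is that the terms
accepted by an RNTA need not be closed under $\alpha$-equivalence. A
state may still store a name~$a$ for which it has no further use, and
may therefore be unable to read the binder~$\nu a$. In~\cite{PS24}, this
is overcome by \emph{name dropping}. The state set is first replaced by
a strong nominal set, so that states become register assignments. A
further infinite automaton is then built on partial register
assignments, and its transitions are characterized. One proves that it
is again an RNTA, that its language is closed under
$\alpha$-equivalence, and that it accepts no new equivalence classes.
Finally, it is restricted to a finite automaton, which needs its own
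correctness proof.

We replace all of these steps with one construction. We reserve a few
\emph{spare names} that never occur in the input. A state that is about
to read~$\nu a$ first swaps~$a$ with a spare name~$j$ that it does not
store, and then takes one of the original transitions. Neither~$a$
nor~$j$ is free in the term being read, so by equivariance the swap does
not affect acceptance up to $\alpha$-equivalence. The resulting
automaton is finite, its states are states of the given RNTA, and a
chain of three equivalences proves it correct
(Theorem~\ref{thm:evict}). The inclusion theorem follows for all four
semantics of~\cite{PS24} (Theorems~\ref{thm:main} and~\ref{thm:data}).
We assume only textbook facts on nominal sets and $\alpha$-equivalence,
and the classical bound for inclusion of finite tree automata.

\subparagraph*{Related Work} The model, the theorem and the plan of
reducing to finite tree automata are those of~\cite{PS24}, which builds
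on work on finite and infinite words~\cite{SKMW17,UHMS21}.
Lemmas~\ref{lem:data}, \ref{lem:supp} and~\ref{lem:few} have
counterparts in these papers, as does the treatment of local freshness
by downward closure; we include full proofs. Bounding the number of
names in a witness goes back to Kaminski and Francez~\cite{KF94}. Name
dropping originates in~\cite{SKMW17} and remains the tool for closure
under $\alpha$-equivalence in later models, such as
alternating~\cite{FHMSU25} and deallocating~\cite{PMS26} automata.
Closest to our Theorem~\ref{thm:evict}, besides~\cite{PS24}, is the work
of Frank et al.~\cite{FMRU25}, who represent languages with binders by
their regular restrictions to finitely many names. Their closure
constructions operate on finite presentations of the automata, track
register assignments, and are verified using de Bruijn normal forms.
Thus the regularity asserted in Theorem~\ref{thm:evict} is known, and
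our contribution is the construction and its proof. The underlying idea
is the familiar one of renaming a variable to avoid capture, applied
here to the state instead of the term.

\section{Preliminaries}\label{sec:prelims}

\subparagraph*{Nominal sets} We follow Pitts~\cite{Pitts13}.
Let~$\Names$ be a countably infinite set of \emph{names}. A
\emph{nominal set} is a set with an action of the finite permutations
of~$\Names$ in which every element~$x$ has a finite \emph{support}: a
set of names such that every permutation fixing it pointwise fixes~$x$.
There is then a least finite support $\supp(x)$, and~$a$ is \emph{fresh}
for~$x$, written $a\fresh x$, if $a\notin\supp(x)$. A nominal set is
\emph{orbit-finite} if it has finitely many orbits, and a subset or
relation is \emph{equivariant} if it is closed under the action. We
write $\swap ab$ for the transposition of~$a$ and~$b$, which is the
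identity if $a=b$. We have $\supp(\pi\cdot x)=\pi[\supp(x)]$, and
$\swap ab\cdot x=x$ whenever $a,b\fresh x$.

Permutations and relations are applied to tuples
$\vec x=(x_1,\dots,x_n)$ componentwise, and
$\supp(\vec x)=\bigcup_i\supp(x_i)$. The \emph{abstractions} $\abs ax$
of the elements of a nominal set again form a nominal set, with
$\pi\cdot\abs ax=\abs{\pi(a)}(\pi\cdot x)$ and
$\supp(\abs ax)=\supp(x)\setminus\{a\}$. They satisfy
\begin{equation}\label{eq:abs}
  \abs ax=\abs by\quad\text{iff}\quad
  b\notin\supp(x)\setminus\{a\}\ \text{ and }\ y=\swap ab\cdot x.
\end{equation}

\subparagraph*{Tree automata} A \emph{nondeterministic finite tree
  automaton (NFTA)}~$C$ over a finite signature has a finite set of
states, an initial state, and rules $q\step g\vec p$, where~$g$ is a
symbol and~$\vec p$ is a tuple of states whose length is the arity
of~$g$. Recursively, $q$ \emph{accepts} $g(\vec t)$ if there is a rule
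$q\step g\vec p$ such that~$\vec p$ accepts~$\vec t$. For a
constant~$g$, both tuples are empty, so our inductions on terms need no
separate base case. The language $L(C)$ consists of the terms accepted
by the initial state.

\begin{fact}[\cite{Seidl90,TATA}]\label{fact:nfta}
  Given a finite signature and NFTAs $C,C'$ over it, one can decide
  $L(C)\subseteq L(C')$ in time exponential in a polynomial in the size
  of the input.
\end{fact}

\section{Alphatic and Data Tree Languages}\label{sec:lang}

The definitions in this section and the next are those of~\cite{PS24},
in abbreviated notation. Fix a finite signature~$\Sigma$. For
$S\subseteq\Names$, put $\overline S=S\cup\{\nu a\mid a\in S\}$.

\begin{defn}[Terms]
  A \emph{term} has the form $\gamma.f(\vec t)$, where
  $\gamma\in\overline\Names$, $f\in\Sigma$, and~$\vec t$ is a tuple of
  terms whose length is the arity of~$f$. The label~$\gamma$ is either a
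  \emph{plain} name~$a$ or a \emph{binder}~$\nu a$, which binds~$a$
  in~$\vec t$. We write $\FN(t)$ for the set of free names of~$t$,
  and~$\Terms_S$ for the set of terms whose labels all lie
  in~$\overline S$.
\end{defn}

\noindent For finite~$S$, we regard~$\Terms_S$ as the set of trees over
the finite signature $\overline S\times\Sigma$. Permutations act on all
names in a term, free or bound. A \emph{renaming step} replaces a
subterm $u=\nu a.f(\vec u)$ by $\swap ab\cdot u$, where~$b$ does not
occur in~$u$. Such steps are reversible, and two terms are
\emph{$\alpha$-equivalent}, written $t\aeq s$, if a sequence of steps
leads from one to the other. We use the standard properties of this
relation~\cite[Chapters~4 and~8]{Pitts13}: it is an equivariant
congruence, it preserves free names, and the following hold.
\begin{itemize}
\item[($\alpha$1)] If $a,b\notin\FN(t)$, then $\swap ab\cdot t\aeq t$.
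\item[($\alpha$2)] If $s\aeq a.f(\vec t)$, then $s=a.f(\vec s)$ with
  $\vec s\aeq\vec t$. If $s\aeq\nu a.f(\vec t)$, then
  $s=\nu b.f(\vec s)$ for some~$b$ and~$\vec s$ with
  $\swap ab\cdot\vec s\aeq\vec t$.
\end{itemize}
An \emph{alphatic language} is a set of $\alpha$-equivalence classes. We
identify it with its union, a set of terms that is closed under~$\aeq$.

A term~$t$ is \emph{closed} if $\FN(t)=\emptyset$. It is
\emph{non-shadowing} if none of its bound names is free in~$t$ and no
name is bound twice on one branch. It is \emph{clean} if, moreover, no
name is bound twice anywhere in~$t$. Every term is $\alpha$-equivalent
to a clean one. Erasing all symbols~$\nu$ from~$t$ leaves a \emph{data
  tree} $d\nu(t)$. The \emph{global}, \emph{branchwise} and \emph{local
  freshness semantics} of an alphatic language~$L$ are, in this order,
\begin{align*}
  \gfresh(L)&=\{d\nu(t)\mid t\in L\text{ clean}\},\\
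  \bfresh(L)&=\{d\nu(t)\mid t\in L\text{ non-shadowing}\},\\
  \lfresh(L)&=\{d\nu(t)\mid t\in L\}.
\end{align*}
We write $t\sqsubseteq t'$ if~$t$ results from~$t'$ by erasing zero or
more symbols~$\nu$, and put
$\down M=\{t\mid t\sqsubseteq t'\text{ for some }t'\in M\}$. The next
lemma reduces the three data semantics to inclusions of alphatic
languages. It is needed only for Theorem~\ref{thm:data}.

\begin{lemma}\label{lem:data}
  Let $L,M$ be alphatic languages of closed terms.
  \begin{enumerate}
  \item $\gfresh(L)\subseteq\gfresh(M)$ iff $L\subseteq M$ iff
    $\bfresh(L)\subseteq\bfresh(M)$.
  \item The set $\down M$ is closed under~$\aeq$, and
    $\lfresh(L)\subseteq\lfresh(M)$ iff $L\subseteq\down M$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both claims rest on the following observation:
  \begin{equation}\label{eq:least}
    \text{if $t$ is non-shadowing, $t'$ is closed, and
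      $d\nu(t)=d\nu(t')$, then $t\sqsubseteq t'$.}
  \end{equation}
  Indeed, let a node~$w$ carry~$\nu a$ in~$t$. No proper ancestor of~$w$
  carries~$\nu a$ in~$t$, and none carries~$a$, since that occurrence
  would be free. So no proper ancestor of~$w$ mentions~$a$ in~$t'$
  either. As~$t'$ is closed, $w$ carries~$\nu a$ in~$t'$.

  \emph{1.} Clearly, $L\subseteq M$ implies the other two inclusions.
  Assume either of these, and let $t\in L$. To show $t\in M$, we may
  take~$t$ to be clean. Then $d\nu(t)=d\nu(t')$ for some non-shadowing
  $t'\in M$. By~\eqref{eq:least}, $t\sqsubseteq t'\sqsubseteq t$, so
  $t=t'\in M$.

  \emph{2.} Let $t\sqsubseteq t'\in M$, and let a renaming step at a
  node~$w$ turn~$t$ into~$s$. The subterm of~$t'$ at~$w$ begins with the
  same binder and contains the same names as that of~$t$. So the same
  step applies to~$t'$, and yields $s'\in M$ with $s\sqsubseteq s'$.
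  Hence~$\down M$ is closed under~$\aeq$. If $L\subseteq\down M$, then
  $\lfresh(L)\subseteq\lfresh(\down M)=\lfresh(M)$. Conversely, if
  $\lfresh(L)\subseteq\lfresh(M)$, then~\eqref{eq:least} puts every
  clean $t\in L$ into~$\down M$, and closure under~$\aeq$ gives
  $L\subseteq\down M$.
\end{proof}

\section{Regular Nominal Tree Automata}\label{sec:rnta}

\begin{defn}[RNTA]\label{def:rnta}
  An \emph{RNTA} $A=(Q,\Delta,q_0)$ consists of an orbit-finite nominal
  set~$Q$ of states, an initial state $q_0\in Q$, and an equivariant
  set~$\Delta$ of rules $q\step{\gamma.f}\vec p$. Here $q\in Q$,
  $\gamma\in\overline\Names$, $f\in\Sigma$, and $\vec p\in Q^n$ for the
  arity~$n$ of~$f$. Two conditions are imposed.
  \begin{itemize}
  \item \emph{$\alpha$-invariance}: if $q\step{\nu b.f}\vec r$ and
    $\abs b\vec r=\abs a\vec p$, then $q\step{\nu a.f}\vec p$.
  \item \emph{Finite branching}: for all~$q$ and~$f$, the sets
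    $\{(a,\vec p)\mid q\step{a.f}\vec p\}$ and
    $\{\abs a\vec p\mid q\step{\nu a.f}\vec p\}$ are finite.
  \end{itemize}
  The \emph{degree} of~$A$ is the maximum of $|\supp(q)|$ over $q\in Q$.
  Acceptance of terms by states is defined by the same recursion as for
  NFTAs. We write
  \[
    q\models t\quad\text{if $q$ accepts some term $s\aeq t$,}
  \]
  and call $L_\alpha(A)=\{t\mid q_0\models t\}$ the \emph{alphatic
    language} of~$A$.
\end{defn}

\noindent Since~$\Delta$ and~$\aeq$ are equivariant, so are acceptance
and~$\models$. We need two properties of RNTAs. The first says that a
name can enter a state only through a binder.

\begin{lemma}\label{lem:supp}
  \begin{enumerate}
  \item If $q\step{a.f}\vec p$, then
    $\{a\}\cup\supp(\vec p)\subseteq\supp(q)$. If
    $q\step{\nu a.f}\vec p$, then
    $\supp(\vec p)\setminus\{a\}\subseteq\supp(q)$.
  \item If $q\models t$, then $\FN(t)\subseteq\supp(q)$.
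  \end{enumerate}
\end{lemma}

\begin{proof}
  \emph{1.} Let~$Z$ be either of the finite sets in
  Definition~\ref{def:rnta}. The claim is that
  $\supp(z)\subseteq\supp(q)$ for $z\in Z$. Suppose
  $c\in\supp(z)\setminus\supp(q)$. For each of the infinitely many names
  $e\fresh q$, the transposition $\swap ce$ fixes~$q$, so
  $\swap ce\cdot z$ is an element of~$Z$ with~$e$ in its support. This
  is impossible, as~$Z$ is finite.

  \emph{2.} Since~$\aeq$ preserves free names, we may assume that~$q$
  accepts~$t$. The claim then follows from item~1 by induction on~$t$.
\end{proof}

\noindent The second says that~$\models$ obeys the same recursion as
acceptance, except possibly at a binder for a name that is currently
stored.

\begin{lemma}\label{lem:unfold}
  Let~$\gamma$ be a plain name, or let $\gamma=\nu a$ with $a\fresh q$.
  Then $q\models\gamma.f(\vec t)$ iff there is a rule
  $q\step{\gamma.f}\vec p$ with $\vec p\models\vec t$.
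\end{lemma}

\begin{proof}
  `If' holds because~$\aeq$ is a congruence. For `only if', let~$q$
  accept $s\aeq\gamma.f(\vec t)$. If~$\gamma$ is plain, then
  by~($\alpha$2) the rule used at the root of~$s$ is as required. If
  $\gamma=\nu a$, then by~($\alpha$2) we have $s=\nu b.f(\vec s)$ with
  $\swap ab\cdot\vec s\aeq\vec t$. Take a rule $q\step{\nu b.f}\vec r$
  such that~$\vec r$ accepts~$\vec s$, and put
  $\vec p=\swap ab\cdot\vec r$. By equivariance, $\vec p\models\vec t$.
  Since $a\fresh q$, Lemma~\ref{lem:supp} gives
  $a\notin\supp(\vec r)\setminus\{b\}$. So $\abs b\vec r=\abs a\vec p$
  by~\eqref{eq:abs}, and $q\step{\nu a.f}\vec p$ by $\alpha$-invariance.
\end{proof}

\section{Name Eviction}\label{sec:evict}

It remains to deal with a binder~$\nu a$ that meets a state storing~$a$.
The old~$a$ is out of scope from this point on, so we may replace it
with any name that will not be seen later. We say that~$a$ is
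\emph{evicted} from the state.

\begin{defn}\label{def:evict}
  Let $A=(Q,\Delta,q_0)$ be an RNTA, and let $S\supseteq\supp(q_0)$ be a
  finite set of names. Fix a finite ordered set~$J$ of \emph{spare
    names}, disjoint from~$S$, such that~$|J|$ exceeds the degree
  of~$A$. For $q\in Q$ and $a\in S$, put
  \[
    q^{a}=q,\qquad
    q^{\nu a}=\swap aj\cdot q
    \quad\text{where $j$ is the first name in~$J$ with $j\fresh q$.}
  \]
  The NFTA~$A_S$ over $\overline S\times\Sigma$ has the states $q\in Q$
  with $\supp(q)\subseteq S\cup J$, and the initial state~$q_0$. For
  such~$q$ and for $\gamma\in\overline S$, its rules are given by
  \[
    q\step{\gamma.f}\vec p\ \text{ in }A_S
    \qquad\text{iff}\qquad
    q^\gamma\step{\gamma.f}\vec p\ \text{ in }A.
  \]
\end{defn}

\noindent Here, $\supp(q^\gamma)\subseteq S\cup J$, so the components
of~$\vec p$ are states of~$A_S$ by Lemma~\ref{lem:supp}. There are only
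finitely many states because~$Q$ is orbit-finite; we count them in
Lemma~\ref{lem:size}.

\begin{theorem}\label{thm:evict}
  $L(A_S)=L_\alpha(A)\cap\Terms_S$.
\end{theorem}

\begin{proof}
  We show by induction on $t=\gamma.f(\vec t)\in\Terms_S$ that a
  state~$q$ of~$A_S$ accepts~$t$ in~$A_S$ iff $q\models t$ in~$A$.
  Suppose first that $\gamma=\nu a$, so that $q^\gamma=\swap aj\cdot q$.
  The name~$a$ is bound at the root of~$t$, and~$j$ does not occur
  in~$t$, so $\swap aj\cdot t\aeq t$ by~($\alpha$1). By equivariance,
  $q\models t$ iff $q^\gamma\models t$. Moreover, $j\fresh q$ implies
  $a\fresh q^\gamma$, so Lemma~\ref{lem:unfold} applies to~$q^\gamma$
  and~$\gamma$. Both conclusions are trivial if~$\gamma$ is plain. In
  either case, therefore,
  \begin{align*}
    q\models t
    &\iff q^\gamma\models t\\
    &\iff\text{$A$ has a rule $q^\gamma\step{\gamma.f}\vec p$ with
      $\vec p\models\vec t$}
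      &&\text{(Lemma~\ref{lem:unfold})}\\
    &\iff\text{$q$ accepts $t$ in $A_S$}
      &&\text{(Definition~\ref{def:evict}, induction).}\qedhere
  \end{align*}
\end{proof}

\begin{example}
  Let~$f$ be unary and~$k$ a constant. Consider the RNTA with the
  following rules, for all names $a\neq b$:
  \[
    q_0\step{\nu a.f}q_1(a),\qquad
    q_1(a)\step{\nu b.f}q_2(a,b),\qquad
    q_2(a,b)\step{b.k}().
  \]
  It accepts $\nu a.f(\nu b.f(b.k))$. It rejects the $\alpha$-equivalent
  term $\nu a.f(\nu a.f(a.k))$, because $q_1(a)$ cannot read~$\nu a$.
  In~$A_S$, for $a\in S$, the state $q_1(a)$ reads~$\nu a$ as $q_1(j)$
  would. It thus moves to $q_2(j,a)$, which accepts~$a.k$.
\end{example}

\begin{remark}
  A spare name plays the part that an empty register plays in name
  dropping. However, it is an ordinary name, so the state that stores it
  already belongs to~$A$, and its behaviour is known by equivariance.
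  This is why we need neither new states nor a presentation of states as
  register assignments. Nor do we have to verify the axioms of an RNTA
  for~$A_S$.
\end{remark}

\section{Inclusion Checking}\label{sec:inclusion}

To apply Theorem~\ref{thm:evict}, we need a set~$S$ over which every
accepted term can be written.

\begin{lemma}\label{lem:few}
  Let~$S$ be a set of names whose cardinality exceeds the degree of the
  RNTA~$A$. If $q\models t$ in~$A$ and $\supp(q)\subseteq S$, then~$t$
  is $\alpha$-equivalent to a term in~$\Terms_S$.
\end{lemma}

\begin{proof}
  We use induction on the height of $t=\gamma.f(\vec t)$. If
  $\gamma=\nu b$, pick $a\in S\setminus\supp(q)$. Then $a\notin\FN(t)$
  by Lemma~\ref{lem:supp}, so by~($\alpha$1) we may replace~$t$ with
  $\swap ab\cdot t$. We can thus assume that~$\gamma$ is plain, or that
  $\gamma=\nu a$ with $a\in S\setminus\supp(q)$. Lemma~\ref{lem:unfold}
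  gives a rule $q\step{\gamma.f}\vec p$ with $\vec p\models\vec t$. By
  Lemma~\ref{lem:supp}, $\gamma\in\overline S$ and
  $\supp(\vec p)\subseteq S$. By induction, there is a tuple
  $\vec s\aeq\vec t$ of terms in~$\Terms_S$, and then
  $t\aeq\gamma.f(\vec s)\in\Terms_S$.
\end{proof}

\noindent As inputs to algorithms, RNTAs are represented in the standard
way~\cite{BKL14,PS24}. An orbit~$i$ of states is given by its support
size~$m$, in unary, and a group of permutations of $\{1,\dots,m\}$. Its
elements are written $i(a_1,\dots,a_m)$ with distinct names, and two
such expressions denote the same state iff they differ by a permutation
in the group. The set~$\Delta$ is given by one rule from each of its
finitely many orbits. The \emph{size} $|A|$ is the length of this
description.

\begin{lemma}\label{lem:size}
  Let~$A$ have degree at most~$d$, and let $u=|S\cup J|>d$. Then~$A_S$
  can be computed in time polynomial in~$|A|$ and~$u^{d+1}$.
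\end{lemma}

\begin{proof}
  A state involves at most~$d$ names, and by Lemma~\ref{lem:supp} a rule
  involves at most $d+1$. Take a representative of each orbit of states
  and of rules, and rename its names injectively into $S\cup J$ in all
  possible ways. This gives at most $u^{d+1}$ instances per orbit, and
  lists all states and rules of~$A$ with support in $S\cup J$. Equality
  of states is tested by running through a group with at most
  $d!\le u^d$ elements. The rules of~$A_S$ are obtained by
  computing~$q^\gamma$ for all~$q$ and~$\gamma$ and looking up its rules
  in the list.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $A,B$ be RNTAs of degrees $d_A,d_B$, and put $n=|A|+|B|$ and
  $d=d_A+d_B$. Then $L_\alpha(A)\subseteq L_\alpha(B)$ is decidable in
  time $2^{\mathrm{poly}(n,\,d!)}$. In particular, the problem is
  decidable in doubly exponential time, and in parametrized singly
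  exponential time with the degree as the parameter.
\end{theorem}

\noindent The dependence of the exponent on the degree is exponential in
the same sense as in~\cite{PS24}, where the size estimate also contains
the factorial of the degree.

\begin{proof}
  Choose disjoint sets $S,J$ of $d+1$ names each, with~$S$ containing
  the supports of both initial states. By Lemma~\ref{lem:few}, every
  term in $L_\alpha(A)$ is $\alpha$-equivalent to one in
  $L_\alpha(A)\cap\Terms_S$, and this set equals $L(A_S)$ by
  Theorem~\ref{thm:evict}. So for every set~$K$ of terms that is closed
  under~$\aeq$,
  \begin{equation}\label{eq:reduce}
    L_\alpha(A)\subseteq K\quad\text{iff}\quad
    L(A_S)\subseteq K\cap\Terms_S.
  \end{equation}
  For $K=L_\alpha(B)$, the right-hand side is $L(A_S)\subseteq L(B_S)$,
  again by Theorem~\ref{thm:evict}. By Lemma~\ref{lem:size}, both NFTAs
  can be computed in time polynomial in~$n$ and
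  $(2d+2)^{d+1}=O((d!)^2)$. Fact~\ref{fact:nfta} now gives the stated
  bound, which is at most doubly exponential in~$n$ because $d\le n$.
\end{proof}

\noindent For the data semantics, we adopt the standing assumption
of~\cite{PS24} that initial states have empty support.

\begin{theorem}\label{thm:data}
  For RNTAs $A,B$ whose initial states have empty support, and for each
  $\mathsf X\in\{\gfresh,\bfresh,\lfresh\}$, the inclusion
  $\mathsf X(L_\alpha(A))\subseteq\mathsf X(L_\alpha(B))$ is decidable
  within the bounds of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:supp}, both alphatic languages consist of closed
  terms, so Lemma~\ref{lem:data} applies. For~$\gfresh$ and~$\bfresh$,
  the problem is thus the one solved in Theorem~\ref{thm:main}.
  For~$\lfresh$, we have to decide $L_\alpha(A)\subseteq K$ for the set
  $K=\down L_\alpha(B)$, which is closed under~$\aeq$. Choose $S,J$ as
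  before. Erasing~$\nu$ does not change the names in a term, so
  \[
    K\cap\Terms_S=\down(L_\alpha(B)\cap\Terms_S)=\down L(B_S).
  \]
  This language is accepted by the NFTA~$B'_S$ that extends~$B_S$ with a
  rule $q\step{a.f}\vec p$ for each of its rules
  $q\step{\nu a.f}\vec p$. Indeed, a run of~$B'_S$ on~$t$ becomes a run
  of~$B_S$ on some $t'\sqsupseteq t$ when~$\nu$ is restored wherever an
  added rule is used, and every run of~$B_S$ on a term $t'\sqsupseteq t$
  gives a run of~$B'_S$ on~$t$. By~\eqref{eq:reduce}, it remains to
  check $L(A_S)\subseteq L(B'_S)$, and~$B'_S$ has at most twice as many
  rules as~$B_S$.
\end{proof}

\begin{remark}
  Neither~$S$ nor~$J$ depends on~$\Sigma$. Both theorems therefore
  remain true, with the degree as the only parameter, if the signature
  is part of the input and counted in~$n$ (with arities in unary).
  In~\cite{PS24}, the maximal arity becomes part of the parameter in
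  this case.
\end{remark}

\section{Conclusions}

We have reproved the inclusion theorem for RNTAs under all four
semantics without strong nominal sets and without name dropping. The
reduction to finite tree automata rests on two observations. At a binder
for a fresh name, acceptance up to $\alpha$-equivalence follows the
rules of the automaton, and at any other binder one transposition makes
the name fresh. Our inductions use finiteness of terms, and we have not
examined whether eviction also shortens the corresponding proofs for
infinite words~\cite{UHMS21} or for alternating
automata~\cite{FHMSU25}.

\end{document}
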